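\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}

\title{Weyl calculus in QED.\\ A direct construction of the symbol of the propagator.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Amour, Lascar and Nourrigat proved that the reduced propagator of fixed spins coupled to the quantized radiation field is an infinite dimensional Weyl operator, whose symbol is analytic and has a semiclassical expansion. We give a short proof of their theorem which uses neither a Beals characterization nor a Calder\'on-Vaillancourt estimate. Bernstein's inequality shows that the semiclassical series converges, for all times and all values of $h$. All the properties of the symbol follow from this one estimate, and a computation on coherent states identifies the sum of the series with the symbol of the propagator.
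\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{Introduction.}\label{s1}

The purpose of this article is to give an elementary proof of the main theorem of Amour, Lascar and Nourrigat \cite{A-L-N-2}. This theorem concerns $N$ particles of spin $1/2$, held at fixed points in a constant magnetic field and coupled to the quantized electromagnetic field. It states that the propagator, once the free motion of the photons is factored out, belongs to the Weyl calculus on Wiener spaces of \cite{A-J-N-1} and \cite{A-L-N-1}.

The states of the system form the space $\mathcal{F}_s(H_\C)\otimes(\C^2)^{\otimes N}$, where $H$ is a real Hilbert space and $\mathcal{F}_s(H_\C)$ is the symmetric Fock space over its complexification. Symbols are functions on the phase space $H^2$ with values in $\mathcal{M}=\mathcal{L}((\C^2)^{\otimes N})$. The basis $\mathcal{B}$ of $H$, the symbol classes and the quantization are recalled in Section \ref{s2}. The Hamiltonian $H(h)$, its free part $H_0$ and the sequence $\varepsilon(t)$ are recalled in Section \ref{s3}. All these objects are those of \cite{A-L-N-2}.

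Let $K$ be the sum of the norms of the coupling functions (see (\ref{3.3})) and set
$$\kappa(t)=\frac{K^2t^2}{4},\qquad M(h,t)=e^{h\kappa(t)}.$$
The following statement is Theorem 1.1 of \cite{A-L-N-2}, with explicit constants and a stronger point $(iii)$.

\begin{theo}\label{t1.1}
For every $h>0$, there is a function $U(t,q,p,h)$ on $\R\times H^2$, with values in $\mathcal{M}$, such that
\be\label{1.1}
e^{-i\frac th H(h)}=e^{-i\frac th H_0}\,U_h^{red}(t),\qquad U_h^{red}(t)=Op_h^{weyl}(U(t,\cdot,h)),
\ee
and such that the following holds.

$(i)$ The function $U(t,\cdot,h)$ lies in $S_\infty^{mat}(\mathcal{B},|t|\varepsilon(t))$.

$(ii)$ All its norms in this class are at most $M(h,t)$. In particular, it is bounded in the class for $h\in(0,1)$ and $t$ in a compact set.

$(iii)$ Let the $g_j$ be the solutions of the system (\ref{3.5})(\ref{3.6}). For every $m\geq0$,
\be\label{1.2}
U(t,q,p,h)=\sum_{j=0}^m g_j(t,q,p)h^j+h^{m+1}R_m(t,q,p,h),
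\ee
where $g_j(t,\cdot)$ and $R_m(t,\cdot,h)$ lie in the same class $S_\infty^{mat}(\mathcal{B},|t|\varepsilon(t))$. Their norms are at most $\kappa(t)^j/j!$ and $M(h,t)\kappa(t)^{m+1}/(m+1)!$ respectively. Thus the expansion converges to $U$, for all $t$ and $h$.

$(iv)$ The function $U(t,\cdot,h)$ is the restriction to $H^2$ of a holomorphic function $\mathcal{U}(t,\cdot,h)$ on $H_\C^2$, and
\be\label{1.3}
|\mathcal{U}(t,q,p,h)|\leq M(h,t)\,e^{K|t|\,|{\rm Im}(q,p)|},\qquad (q,p)\in H_\C^2.
\ee
\end{theo}

The proof in \cite{A-L-N-2} goes from the operator to the symbol. The iterated commutators of $U_h^{red}(t)$ with the fields are defined on Sobolev spaces and estimated. The symbol is then provided by the Beals theorem of \cite{A-L-N-1}, used together with the Calder\'on-Vaillancourt theorem of \cite{A-J-N-1}. Each of these two results is the subject of a whole article. Analyticity and the expansion require two further arguments.

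The same model has been studied since then. In \cite{A-L-N-3}, the two general theorems are proved for the basis independent classes of Jager \cite{JA}, and this removes the infrared cutoff. In \cite{A-J-N-2}, the Wick symbols of evolved observables are expanded in powers of $h$. The remainders are controlled by passing to operators, through an inverse heat operator and the anti-Wick quantization, and they lie in classes which grow with the order.

Here we go from the symbol to the operator, in two steps.

In Section \ref{s4}, we \emph{define} $U$ as $\sum h^jg_j$. The function $g_0$ is entire of exponential type. On such functions a derivative is a bounded operator, by Bernstein's inequality. The Poisson bracket in the equation for $g_j$ is therefore a bounded perturbation, and the series converges like an exponential series. Points $(i)$--$(iv)$ are read off from a single bound.

In Section \ref{s5}, we prove (\ref{1.1}). The heat transform of $U$ and the Wick symbol of $U_h^{red}(t)$ solve the same first order equation, which has only one holomorphic solution. No boundedness theorem is needed, since $U_h^{red}(t)$ is unitary from the start.

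Apart from standard facts on Fock space, we take from the literature only the definition of the calculus, in the form (\ref{2.6}) below. Several ingredients have a known origin, although they are proved here. Equation (\ref{4.7}) is derived in \cite{A-L-N-2} once the symbol is known to exist, and our seminorm $\rho_t$ is a variant of one used there for analyticity. That symbols of Jager's classes extend with exponential type is noted in \cite{A-J-N-2}; we use the converse implication. The computations in Propositions \ref{p5.2} and \ref{p5.3} are the usual rules for composing with a linear symbol (compare \cite{A-L-N-1}, Section 2.5). The uniqueness argument is that of Ovsyannikov \cite{OV}.

To our knowledge, the convergence of (\ref{1.2}) had not been stated. It is close in spirit to the well known expansion of the spin-boson Dyson series in Wick pairings (see, e.g., \cite{DR-K}). For a convergent expansion in the case of quadratic Hamiltonians, see \cite{MA}.

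The second theorem of \cite{A-L-N-2}, on transitions between coherent states, is a by-product. Let $\chi_t$ be the free flow on $H^2$, which multiplies $q+ip$ by $e^{-it|k|}$.

\begin{theo}\label{t1.2}
For $X,Y$ in $H^2$ and for unit vectors $\xi,\eta$ in $(\C^2)^{\otimes N}$,
$$
\big|\langle e^{-i\frac th H(h)}(\Psi_{X,h}\otimes\xi),\Psi_{Y,h}\otimes\eta\rangle\big|
\leq M(h,t)\,e^{\frac12K|t|\,|X-\chi_{-t}Y|-\frac1{4h}|X-\chi_{-t}Y|^2}.
$$
\end{theo}

It is proved in Section \ref{s6}. (The statement in \cite{A-L-N-2} is printed with $e^{i\frac th H(h)}$, but the proof given there concerns $e^{-i\frac th H(h)}$.)

{\it Notations.} The scalar products of $H$ and $H^2$ are written $u\cdot v$ and are extended bilinearly to the complexified spaces. Hermitian products $\langle\ ,\ \rangle$ are linear in the first variable. We never identify $H^2$ with $H_\C$: for $X,Y\in H^2$, the point $Z=X+iY$ lies in $H_\C^2$. The norm $|\cdot|$ on $\mathcal{M}$ is the operator norm. The derivative in the direction $V$ is $\partial_V$, and $I_t$ is the interval with end points $0$ and $t$.

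\section{Usual spaces and operators in QED.}\label{s2}

\subsection{Fields and coherent states.}\label{s2.A}

The space $H$ consists of the $f\in L^2(\R^3,\R^3)$ such that $f(k)$ is orthogonal to $k$ almost everywhere. With $\omega(k)=|k|$, the photon energy is $H_{ph}=h\,{\rm d}\Gamma(\omega)$, acting in $\mathcal{F}_s(H_\C)$. For $c\in H_\C$, the field
$$\Phi_h(c)=\sqrt{h/2}\,\big(a(c)+a^\star(c)\big)$$
is the operator with linear symbol ${\rm Re}\,c\cdot q+{\rm Im}\,c\cdot p$. The position and momentum operators are $Q_h(f)=\Phi_h(f)$ and $P_h(f)=\Phi_h(if)$, for $f\in H$. One has (\cite{RE-SI}, Section X.7)
\be\label{2.1}
e^{i\frac th H_{ph}}\,\Phi_h(c)\,e^{-i\frac th H_{ph}}=\Phi_h(e^{it\omega}c).
\ee

For $u\in H_\C$ and $X=(q,p)\in H^2$, the exponential vector and the coherent state are
\be\label{2.2}
\Theta(u)=\sum_{n\geq0}\frac{u^{\otimes n}}{(2h)^{n/2}\sqrt{n!}},\qquad
\Psi_{X,h}=e^{-\frac{|X|^2}{4h}}\,\Theta(q+ip).
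\ee
The map $\Theta$ is holomorphic, and $\Theta(u)\in D(H_{ph})$ when $\omega u\in H_\C$. Also, $e^{-i\frac th H_{ph}}\Psi_{X,h}=\Psi_{\chi_tX,h}$. The definitions of $a(c)$ and $a^\star(c)$ give $a(c)\Theta(u)=(2h)^{-1/2}(\bar c\cdot u)\Theta(u)$ and $a^\star(c)\Theta(u)=(2h)^{1/2}\partial_c\Theta(u)$. We shall use the two formulas
\be\label{2.3}
\langle\Theta(u),\Theta(v)\rangle=e^{\frac{u\cdot\bar v}{2h}},\qquad
\Phi_h(c)\Theta(u)=\tfrac12(\bar c\cdot u)\,\Theta(u)+h\,\partial_c\Theta(u).
\ee
The Wick symbol of a bounded operator $T$ in $\mathcal{F}_s(H_\C)\otimes(\C^2)^{\otimes N}$ is the $\mathcal{M}$-valued function given by
$$\langle\sigma_h^{wick}(T)(X)\xi,\eta\rangle=\langle T(\Psi_{X,h}\otimes\xi),\Psi_{X,h}\otimes\eta\rangle.$$

\subsection{Pseudodifferential operators.}\label{s2.B}

The orthonormal basis $\mathcal{B}$ of \cite{A-L-N-2} is $f_{mn}(k)=u_m(|k|)v_n(k/|k|)$. The $u_m$ are the eigenfunctions of the radial oscillator $-\partial_r^2-\frac2r\partial_r+r^2$, with eigenvalues $4m+3$. The $v_n$ are the eigenvectors of the de Rham Laplacian on tangent fields of $S^2$, whose eigenvalues grow linearly with $n$. Below, $\partial_q^\alpha\partial_p^\beta$ is a finite product of derivatives, of order $\alpha_{mn}$ in the direction $(f_{mn},0)$ and $\beta_{mn}$ in the direction $(0,f_{mn})$.

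\begin{defi}\label{d2.1}
Let $\varepsilon=(\varepsilon_{mn})$ be a summable family of nonnegative numbers. A function $F:H^2\to\mathcal{M}$ lies in $S_\infty^{mat}(\mathcal{B},\varepsilon)$ if all the $\partial_q^\alpha\partial_p^\beta F$ exist and are continuous and if, for each $r$, there is $M_r$ such that
$$|\partial_q^\alpha\partial_p^\beta F(X)|\leq M_r\prod_{m,n}\varepsilon_{mn}^{\alpha_{mn}+\beta_{mn}},\qquad X\in H^2,$$
whenever all the $\alpha_{mn}$ and $\beta_{mn}$ are at most $r$. The best constants $M_r$ are the norms of $F$. A family is bounded in the class if each of these norms is bounded on it.
\end{defi}

We now recall the quantization. Let $(i,H,B)$ be a Wiener space, so that $\mathcal{F}_s(H_\C)\simeq L^2(B,\mu_{B,h/2})$, and write $\E$ for the integral with respect to $\mu_{B^2,h/2}$. With each $V\in H^2$ is associated, linearly, a centered Gaussian variable $\ell_V$ on $B^2$ of variance $\frac h2|V|^2$. Let $E\subset H^2$ be a finite dimensional subspace, with orthogonal projection $\pi_E$ and orthonormal basis $(V_k)$. The Gaussian vector $P_E=\sum\ell_{V_k}V_k$ satisfies
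\be\label{2.4}
V\cdot P_E=\ell_{\pi_EV},\qquad
\E\big[(V\cdot P_E)\,\varphi(P_E)\big]=\frac h2\,\E\big[(\partial_{\pi_EV}\varphi)(P_E)\big].
\ee
The second equality is an integration by parts on $E$. It holds for any $C^1$ function $\varphi$ which is bounded together with its gradient.

A function $F$ on $H^2$ has a stochastic extension if $F(P_{E_n})$ converges in $L^1$, to one and the same limit, for all increasing sequences $(E_n)$ with dense union. Let $F$ be bounded and continuous, and suppose that all its translates have stochastic extensions. Its heat transform is
\be\label{2.5}
(H_{h/2}F)(X)=\lim_{n\to\infty}\E\,F(X+P_{E_n}).
\ee
The calculus associates with $F$ a sesquilinear form, defined on a dense space $\mathcal{D}$ which contains the coherent states. It is the unique continuous form on $\mathcal{D}$ whose Wick symbol is $H_{h/2}F$ (\cite{A-L-N-1}, Theorem 2.2, Section 2.4 and Lemma 2.7). Here continuity refers to the Schwartz seminorms of $\mathcal{D}$, and it holds for the form of any bounded operator. By definition, $Op_h^{weyl}(F)$ is the bounded operator having this form, when there is one. Matrix symbols are quantized entry by entry. Hence, for a bounded operator $T$,
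\be\label{2.6}
T=Op_h^{weyl}(F)\quad\Longleftrightarrow\quad\sigma_h^{wick}(T)=H_{h/2}F.
\ee

\section{Spin-photon interaction model.}\label{s3}

Let $x_1,\dots,x_N\in\R^3$ be the positions of the particles and $(\beta_1,\beta_2,\beta_3)$ the constant field. We use a single index $\nu=(j,\lambda)$, with $1\leq j\leq3$ and $1\leq\lambda\leq N$. Let $\sigma_\nu\in\mathcal{M}$ be the $j$-th Pauli matrix acting on the $\lambda$-th factor. It is Hermitian and has norm $1$. Set $\beta_\nu=\beta_j$ and
$$c_\nu(k)=\frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{-ik\cdot x_\lambda}\,\frac{k\wedge e_j}{|k|},$$
where $(e_j)$ is the canonical basis of $\R^3$ and the cutoff $\chi\in\mathcal{S}(\R)$ vanishes near $0$. The Hamiltonian is
\be\label{3.1}
H(h)=H_0+hH_{int},\qquad H_0=H_{ph}\otimes I,\qquad
H_{int}=\sum_\nu\big(\beta_\nu+\Phi_h(c_\nu)\big)\otimes\sigma_\nu.
\ee
The standard bound $\|\Phi_h(c)f\|\leq 2|\omega^{-1/2}c|\,\|H_{ph}^{1/2}f\|+\sqrt h\,|c|\,\|f\|$ (see \cite{B-F-S}) shows that $H_{int}$ is $H_0$-bounded with relative bound $0$. By the Kato-Rellich theorem, $H(h)$ is selfadjoint on $D(H_0)$. The first equality in (\ref{1.1}) thus defines a unitary operator $U_h^{red}(t)$.

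Set $c_\nu(t)=e^{it\omega}c_\nu\in H_\C$ and $b_\nu(t)=({\rm Re}\,c_\nu(t),{\rm Im}\,c_\nu(t))\in H^2$. By (\ref{2.1}),
\be\label{3.2}
H_{int}^{free}(t):=e^{i\frac th H_0}H_{int}\,e^{-i\frac th H_0}=\sum_\nu\big(\beta_\nu+\Phi_h(c_\nu(t))\big)\otimes\sigma_\nu.
\ee
We denote the symbol of this operator by $A$, and its linear part by $L$:
\be\label{3.3}
A(t,Z)=\sum_\nu\beta_\nu\sigma_\nu+L(t,Z),\qquad L(t,Z)=\sum_\nu(b_\nu(t)\cdot Z)\,\sigma_\nu,\qquad K=\sum_\nu|c_\nu|.
\ee
These matrices are defined for $Z\in H_\C^2$ and are Hermitian for real $Z$. Note that $\sum_\nu|b_\nu(t)|=K$ for all $t$. The Poisson bracket is $\{F,G\}=\partial_pF\cdot\partial_qG-\partial_qF\cdot\partial_pG$. With $J(q,p)=(-p,q)$, this gives
\be\label{3.4}
\{A(t),F\}=-\sum_\nu\sigma_\nu\,\partial_{Jb_\nu(t)}F.
\ee
The differential system of Theorem \ref{t1.1} is
\begin{align}
\partial_tg_0&=-iA(t)g_0, & g_0(0)&=I,\label{3.5}\\
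\partial_tg_j&=-iA(t)g_j-\tfrac12\{A(t),g_{j-1}\}, & g_j(0)&=0\qquad(j\geq1).\label{3.6}
\end{align}

Finally, $\varepsilon(t)$ is any sequence with the properties listed in Proposition 5.1 of \cite{A-L-N-2}. It is rapidly decreasing in $(m,n)$, nondecreasing in $|t|$, and
$$\|[P_h(f_{mn}),H_{int}^{free}(t)]\|+\|[Q_h(f_{mn}),H_{int}^{free}(t)]\|\leq h\,\varepsilon_{mn}(t).$$
By the canonical commutation relations, this inequality reads
\be\label{3.7}
|L(t,(f_{mn},0))|+|L(t,(0,f_{mn}))|\leq\varepsilon_{mn}(t).
\ee
As in \cite{A-L-N-2}, one may take $\varepsilon_{mn}(t)=2\sup_{|s|\leq|t|}\sum_\nu|c_\nu(s)\cdot f_{mn}|$. Indeed, for $|s|\leq|t|$, the $c_\nu(s)$ are bounded in the Schwartz space and vanish on a fixed neighborhood of $0$. They remain bounded in $L^2$ under all powers of the radial oscillator and of the de Rham Laplacian, so their coefficients in $\mathcal{B}$ decrease rapidly. In the proof we use only (\ref{3.7}) and the monotonicity in $|t|$.

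\section{Proof of Theorem \ref{t1.1} $(i)$--$(iv)$. (Construction of the symbol.)}\label{s4}

Let $\mathcal{E}$ be the space of functions $F:\R\times H_\C^2\to\mathcal{M}$ which are continuous, bounded on bounded sets and holomorphic in the second variable. It is closed under uniform convergence on bounded sets. By Cauchy's formula
\be\label{4.1}
\partial_VF(t,Z)=\frac1{2\pi r}\int_0^{2\pi}F(t,Z+re^{i\theta}V)\,e^{-i\theta}\,d\theta\qquad(r>0),
\ee
this convergence passes to the derivatives, and $\mathcal{E}$ is stable under $\partial_{V(t)}$ when $V(t)$ is continuous.

For $t\in\R$, define a seminorm on $H^2$ by
\be\label{4.2}
\rho_t(Y)=\int_{I_t}|L(s,Y)|\,ds\ \leq\ K|t|\,|Y|.
\ee
For a holomorphic function $F:H_\C^2\to\mathcal{M}$, set
$$\|F\|_t=\sup_{X,Y\in H^2}e^{-\rho_t(Y)}\,|F(X+iY)|.$$
The next proposition is Bernstein's inequality. We include its classical proof (see \cite{D-S} and \cite{BO}, Chapter 11).

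\begin{prop}\label{p4.1}
If $\|F\|_t<\infty$ and $V\in H^2$, then $\|\partial_VF\|_t\leq\rho_t(V)\,\|F\|_t$.
\end{prop}

{\it Proof.} Fix $X,Y\in H^2$ and $\tau>\rho_t(V)$. The entire function $f(\zeta)=F(X+iY+\zeta V)$ satisfies $|f(\zeta)|\leq Ce^{\tau|{\rm Im}\,\zeta|}$, with $C=e^{\rho_t(Y)}\|F\|_t$. On the boundary of the square with vertices $(\pm1\pm i)n\pi/\tau$, $n\geq1$, one has $|\cos\tau\zeta|\geq\frac14e^{\tau|{\rm Im}\,\zeta|}$. So the integral of $f(\zeta)/(\zeta^2\cos\tau\zeta)$ over this boundary tends to $0$ as $n\to\infty$. The residue theorem gives
$$f'(0)=\frac{\tau}{\pi^2}\sum_{k\in\mathbb{Z}}\frac{(-1)^k}{(k+\frac12)^2}\,f\Big(\frac{(k+\frac12)\pi}{\tau}\Big).$$
Since $\sum(k+\frac12)^{-2}=\pi^2$, we get $|f'(0)|\leq\tau C$. Now let $\tau$ decrease to $\rho_t(V)$. \hfill$\Box$

\begin{prop}\label{p4.2}
The system (\ref{3.5})(\ref{3.6}) has a unique solution. The $g_j$ extend to elements of $\mathcal{E}$, and
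\be\label{4.3}
\|g_j(t)\|_t\leq\frac{\kappa(t)^j}{j!}.
\ee
\end{prop}

{\it Proof.} Let $G(t,s,Z)$ solve the matrix equation $\partial_tG=-iA(t,Z)G$, with $G(s,s,Z)=I$. Its Picard series shows that $G$ is continuous, bounded on bounded sets and holomorphic in $Z$. For $Z=X+iY$, we have $A(t,Z)=A(t,X)+iL(t,Y)$, where $A(t,X)$ and $L(t,Y)$ are Hermitian. Hence $\partial_t|G\xi|^2=2\langle L(t,Y)G\xi,G\xi\rangle$ for every vector $\xi$, and Gronwall's lemma gives
\be\label{4.4}
|G(t,s,X+iY)|\leq e^{\rho_t(Y)-\rho_s(Y)},\qquad s\in I_t.
\ee
By Duhamel's formula, the solution of the system is
\be\label{4.5}
g_0(t,Z)=G(t,0,Z),\qquad g_j(t,Z)=-\frac12\int_0^tG(t,s,Z)\,\{A(s),g_{j-1}(s)\}(Z)\,ds.
\ee
These functions lie in $\mathcal{E}$ by induction, and (\ref{4.4}) gives (\ref{4.3}) for $j=0$. By (\ref{3.4}), Proposition \ref{p4.1} and (\ref{4.2}),
$$\|\{A(s),F\}\|_s\leq\sum_\nu\rho_s(Jb_\nu(s))\,\|F\|_s\leq K^2|s|\,\|F\|_s.$$
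If (\ref{4.3}) holds for $j-1$, then (\ref{4.4}) and (\ref{4.5}) give
$$\|g_j(t)\|_t\leq\int_{I_t}\frac{K^2|s|}2\,\frac{\kappa(s)^{j-1}}{(j-1)!}\,ds=\frac{\kappa(t)^j}{j!}.$$
\hfill$\Box$

{\it Proof of points $(i)$--$(iv)$.} Define
$$\mathcal{U}=\sum_{j\geq0}h^jg_j,\qquad R_m=\sum_{j\geq0}h^jg_{m+1+j},$$
and let $U$ be the restriction of $\mathcal{U}$ to $\R\times H^2$. By (\ref{4.3}), these series converge uniformly on bounded sets. Their sums lie in $\mathcal{E}$ and satisfy (\ref{1.2}). Since $(m+1+j)!\geq(m+1)!\,j!$,
\be\label{4.6}
\|\mathcal{U}(t)\|_t\leq M(h,t),\qquad\|R_m(t)\|_t\leq M(h,t)\,\frac{\kappa(t)^{m+1}}{(m+1)!}.
\ee
The first bound and (\ref{4.2}) give $(iv)$. By (\ref{3.7}) and monotonicity, $\rho_t(f_{mn},0)$ and $\rho_t(0,f_{mn})$ are at most $|t|\varepsilon_{mn}(t)$. Applying Proposition \ref{p4.1} once for each derivative, we obtain
$$|\partial_q^\alpha\partial_p^\beta F(X)|\leq\|F\|_t\prod_{m,n}\big(|t|\varepsilon_{mn}(t)\big)^{\alpha_{mn}+\beta_{mn}},\qquad X\in H^2,$$
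whenever $\|F\|_t<\infty$. Together with (\ref{4.3}) and (\ref{4.6}), this gives $(i)$, $(ii)$ and $(iii)$. \hfill$\Box$

Integrating (\ref{3.5})(\ref{3.6}) in time and summing over $j$, we also get
\be\label{4.7}
\mathcal{U}(t)=I-i\int_0^t\Big(A(s)\,\mathcal{U}(s)+\frac{ih}2\sum_\nu\sigma_\nu\,\partial_{Jb_\nu(s)}\mathcal{U}(s)\Big)ds.
\ee
In the same way, the remainders $R_m$ satisfy the recursion (\ref{3.6}), starting from $R_{-1}=\mathcal{U}$.

\section{End of the proof of Theorem \ref{t1.1}. (Identification of the operator.)}\label{s5}

It remains to prove that $U_h^{red}(t)=Op_h^{weyl}(U(t))$. Fix $h>0$. We show that both functions on the right of (\ref{2.6}) solve the equation
\be\label{5.1}
W(t)=I-i\int_0^t\Big(A(s)W(s)+\frac h2\sum_\nu\sigma_\nu\big(\partial_{b_\nu(s)}+i\,\partial_{Jb_\nu(s)}\big)W(s)\Big)ds.
\ee

\begin{prop}\label{p5.1}
Equation (\ref{5.1}) has at most one solution in $\mathcal{E}$.
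\end{prop}

{\it Proof.} The difference $F$ of two solutions satisfies (\ref{5.1}) without the term $I$. Fix $T>0$ and $R>ehKT$, and let $C$ bound $|F|$ and $|A|$ for $|t|\leq T$, $|Z|\leq2R$. Let $n\geq1$. By (\ref{4.1}), $|\partial_VF(s,Z)|$ is at most $n|V|/R$ times the supremum of $|F(s,\cdot)|$ on the ball of center $Z$ and radius $R/n$. The equation then gives, by induction on $k=0,\dots,n$,
$$|F(t,Z)|\leq C\Big(C+\frac{hKn}R\Big)^k\frac{|t|^k}{k!}\qquad\hbox{for }|t|\leq T,\quad|Z|\leq2R-\frac{kR}n.$$
Take $k=n$ and use $n!\geq(n/e)^n$. For $|t|\leq T$ and $|Z|\leq R$, this yields
$$|F(t,Z)|\leq C\Big(\frac{eCT}n+\frac{ehKT}R\Big)^n,$$
which tends to $0$ as $n\to\infty$. Since $T$ and $R$ can be arbitrarily large, $F=0$. \hfill$\Box$

\begin{prop}\label{p5.2}
The translates of $U(t)$ have stochastic extensions. The function $H_{h/2}U$ extends to a solution $W\in\mathcal{E}$ of (\ref{5.1}), and $\|W(t)\|_t\leq M(h,t)$.
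\end{prop}

{\it Proof.} By Proposition \ref{p4.1} and (\ref{4.6}), for $Z\in H_\C^2$ and $V,V'\in H^2$,
$$|\mathcal{U}(t,Z+V)-\mathcal{U}(t,Z+V')|\leq M(h,t)\,e^{\rho_t({\rm Im}\,Z)}\,\rho_t(V-V').$$
For any two finite dimensional subspaces $E,E'$ of $H^2$, the first equality in (\ref{2.4}) gives
$$\E\,\rho_t(P_E-P_{E'})\leq\sqrt{h/2}\,\sum_\nu\int_{I_t}|(\pi_E-\pi_{E'})b_\nu(s)|\,ds.$$
By dominated convergence, the right hand side tends to $0$ when $E$ and $E'$ run through two increasing sequences with dense unions. Hence $\mathcal{U}(t,Z+P_{E_n})$ converges in $L^1$, uniformly for bounded $(t,Z)$, and the limit does not depend on the sequence $(E_n)$. This proves the first claim.

Set $W_n(t,Z)=\E\,\mathcal{U}(t,Z+P_{E_n})$. Since $P_{E_n}$ is real, (\ref{4.6}) shows that $W_n\in\mathcal{E}$ and $\|W_n(t)\|_t\leq M(h,t)$. The $W_n$ converge uniformly on bounded sets. Their limit $W$ has the same two properties, and it extends $H_{h/2}U$ by (\ref{2.5}).

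Now evaluate (\ref{4.7}) at $Z+P_{E_n}$ and take the expectation. Since $A$ is affine, (\ref{2.4}) gives
$$\E\big[A(s,Z+P_{E_n})\,\mathcal{U}(s,Z+P_{E_n})\big]=A(s,Z)W_n(s,Z)+\frac h2\sum_\nu\sigma_\nu\,\partial_{\pi_{E_n}b_\nu(s)}W_n(s,Z).$$
So $W_n$ satisfies (\ref{5.1}) with $\partial_{\pi_{E_n}b_\nu(s)}$ in place of $\partial_{b_\nu(s)}$. By (\ref{4.1}), the integrand converges for each $s$ and remains bounded on $I_t$. Letting $n\to\infty$, we obtain (\ref{5.1}) for $W$. \hfill$\Box$

\begin{prop}\label{p5.3}
The Wick symbol of $U_h^{red}(t)$ extends to a solution of (\ref{5.1}) in $\mathcal{E}$.
\end{prop}

{\it Proof.} For $g\in D(H_0)=D(H(h))$, the function $U_h^{red}(t)^\star g=e^{i\frac th H(h)}e^{-i\frac th H_0}g$ is $C^1$, with derivative $iU_h^{red}(t)^\star H_{int}^{free}(t)g$. Thus, for every $f$,
\be\label{5.2}
\langle U_h^{red}(t)f,g\rangle=\langle f,g\rangle-i\int_0^t\langle U_h^{red}(s)f,H_{int}^{free}(s)g\rangle\,ds.
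\ee
This applies to $g=\Theta(u)\otimes\eta$ when $\omega u\in H_\C$. By (\ref{2.3}), both sides are continuous in $u$, so it holds for all $u\in H_\C$.

For $z,w\in H_\C$, define $\mathcal{K}(t,z,w)\in\mathcal{M}$ by
$$\langle\mathcal{K}(t,z,w)\xi,\eta\rangle=\langle U_h^{red}(t)(\Theta(z)\otimes\xi),\Theta(\bar w)\otimes\eta\rangle.$$
This function is continuous, bounded on bounded sets and holomorphic in $(z,w)$. By (\ref{3.2}) and (\ref{2.3}), equality (\ref{5.2}) becomes
\be\label{5.3}
\mathcal{K}(t)=e^{\frac{z\cdot w}{2h}}I-i\int_0^t\sum_\nu\sigma_\nu\Big(\beta_\nu+\tfrac12\,c_\nu(s)\cdot w+h\,\overline{c_\nu(s)}\cdot\partial_w\Big)\mathcal{K}(s)\,ds.
\ee
For $(q,p)\in H_\C^2$, set
\be\label{5.4}
\widetilde W(t,q,p)=e^{-\frac{z\cdot w}{2h}}\,\mathcal{K}(t,z,w),\qquad z=q+ip,\quad w=q-ip.
\ee
Then $\widetilde W\in\mathcal{E}$. For real $X=(q,p)$, we have $\bar w=z$ and $z\cdot w=|X|^2$, so $\widetilde W(t,X)$ is the Wick symbol of $U_h^{red}(t)$.

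When $\mathcal{K}$ is replaced by $e^{z\cdot w/2h}\,\widetilde W$ in (\ref{5.3}), the operator $\frac12c\cdot w+h\,\bar c\cdot\partial_w$ becomes $\frac12(c\cdot w+\bar c\cdot z)+h\,\bar c\cdot\partial_w$. Moreover, $\partial_w=\frac12(\partial_q+i\partial_p)$. With $b=({\rm Re}\,c,{\rm Im}\,c)$, we therefore have
$$\tfrac12(c\cdot w+\bar c\cdot z)=b\cdot(q,p),\qquad\bar c\cdot\partial_w=\tfrac12(\partial_b+i\,\partial_{Jb}).$$
So (\ref{5.3}) is equation (\ref{5.1}) for $\widetilde W$. \hfill$\Box$

{\it End of the proof of Theorem \ref{t1.1}.} The three propositions give $\widetilde W=W$. In particular, $\sigma_h^{wick}(U_h^{red}(t))=H_{h/2}U(t)$ on $H^2$. The operator $U_h^{red}(t)$ is bounded, so (\ref{2.6}) gives (\ref{1.1}). \hfill$\Box$

\section{Proof of Theorem \ref{t1.2}. (Transitions between coherent states.)}\label{s6}

Set $X=(q,p)$ and $Y'=\chi_{-t}Y=(q',p')$. Let $z=q+ip$ and $w=q'-ip'$. By (\ref{2.2}), (\ref{5.4}) and the equality $\widetilde W=W$, the scalar product to be estimated equals
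$$\langle U_h^{red}(t)(\Psi_{X,h}\otimes\xi),\Psi_{Y',h}\otimes\eta\rangle
=e^{-\frac{|X|^2+|Y'|^2}{4h}+\frac{z\cdot w}{2h}}\,\langle W(t,Z)\xi,\eta\rangle,
\qquad Z=\Big(\frac{z+w}2,\frac{z-w}{2i}\Big).$$
The exponential has modulus $e^{-|X-Y'|^2/4h}$, and $|{\rm Im}\,Z|=\frac12|X-Y'|$. The bound $\|W(t)\|_t\leq M(h,t)$ and (\ref{4.2}) complete the proof. \hfill$\Box$

\end{document}
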